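\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dbar}{\overline{\partial}}

\title{A short proof of uniqueness for complex-valued Lipschitz conductivities in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lakshtanov, Tejero and Vainberg showed that a complex-valued Lipschitz conductivity in a planar domain is determined by its Dirichlet-to-Neumann map. We give a short proof of this theorem. It uses one Neumann series and one convolution estimate, and requires neither boundary determination nor scattering data.
\end{abstract}

\textbf{Key words:} inverse conductivity problem, complex conductivity, Dirac equation, quadratic phase.

\section{Introduction}

Let $\mathcal O\subset\mathbb R^2$ be a bounded domain occupied by a body with conductivity $\gamma$. In the absence of interior sources, the voltage $u$ satisfies
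\begin{equation}\label{cond}
\operatorname{div}(\gamma\nabla u)=0\quad\text{in }\mathcal O .
\end{equation}
The inverse conductivity problem asks whether the voltages and currents observed on $\partial\mathcal O$ determine $\gamma$. For alternating currents $\gamma$ is complex, and its imaginary part is the product of the frequency and the permittivity. See \cite{borcea} for a survey.

For positive $\gamma$, uniqueness was proved by Nachman \cite{nachman} in $W^{2,p}$, $p>1$, by Brown and Uhlmann \cite{bu} in $W^{1,p}$, $p>2$, and by Astala and P\"aiv\"arinta \cite{ap} for measurable conductivities bounded above and below.

Complex conductivities with two derivatives can be treated by passing to the Schr\"odinger equation and using the quadratic phases of Bukhgeim \cite{bukh}. Uniqueness for that equation is now known for complex potentials in $L^p$ with $p>2$ \cite{biy}, $p>4/3$ \cite{btw}, and $p>1$ \cite{cw,fe}. These results do not cover Lipschitz $\gamma$, for which the potential $\gamma^{-1/2}\Delta\gamma^{1/2}$ is only a distribution. The Dirac system of \cite{bu} involves just one derivative of $\gamma$. It was applied to conductivities with small imaginary part by Francini \cite{fr}, and to generic ones by Lakshtanov and Vainberg \cite{lv}. Lakshtanov, Tejero and Vainberg \cite{ltv} combined this system with quadratic phases and obtained the following theorem, of which we give a new proof.

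\begin{theorem}\label{main}
Suppose that $\gamma_1,\gamma_2$ are complex-valued Lipschitz conductivities on a bounded Lipschitz domain $\mathcal O\subset\mathbb R^2$. If $\Lambda_{\gamma_1}=\Lambda_{\gamma_2}$, then $\gamma_1=\gamma_2$.
\end{theorem}

Here a \emph{Lipschitz conductivity} is a function $\gamma=e^{2b}$, with $b$ complex-valued and Lipschitz, for which the Dirichlet problem for \eqref{cond} is uniquely solvable in $H^1(\mathcal O)$. These conditions are implicit in \cite{ltv}, where $\log\gamma$ and $\Lambda_\gamma$ are used. They hold for every Lipschitz $\gamma$ with $\Re\gamma\ge c>0$: take the principal logarithm and apply the Lax--Milgram lemma. The Dirichlet-to-Neumann map $\Lambda_\gamma:H^{1/2}(\partial\mathcal O)\to H^{-1/2}(\partial\mathcal O)$ is given by the bilinear formula
\begin{equation}\label{dtn}
\langle\Lambda_\gamma(u|_{\partial\mathcal O}),v|_{\partial\mathcal O}\rangle=\int_{\mathcal O}\gamma\,\nabla u\cdot\nabla v\,dxdy ,
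\end{equation}
where $u,v\in H^1(\mathcal O)$ and $u$ solves \eqref{cond}.

The proof in \cite{ltv} determines $\gamma$ on the boundary, and then glues solutions across $\partial\mathcal O$ to show that $\Lambda_\gamma$ determines certain scattering data. It recovers the Dirac potential from these data by means of four mixed-norm estimates and the stationary phase method. We work with $\gamma_1-\gamma_2$ directly, through Alessandrini's identity \cite{al}, so the first two steps disappear. A single quantity controls both the existence of our solutions and all the error terms, and it is estimated by the Cauchy--Schwarz and Young inequalities. No asymptotic formula is needed. On the other hand, we obtain uniqueness only, whereas \cite{ltv} also has a formula for the potential in terms of the scattering data.

Several ingredients are borrowed. The Dirac system comes from \cite{bu} and the phase from \cite{bukh}, and the operator $M$ below is essentially that of \cite{ltv}. Our integration over the frequency $k$ amounts to integration over the critical point of the phase, which is used in various forms in \cite{biy,ltv,btw,te,cw}. Lemma \ref{average} is in the spirit of the averaged estimates of Haberman and Tataru \cite{ht}. The decay used in Lemma \ref{spread} is the standard dispersion for the non-elliptic Schr\"odinger equation, whose connection with Bukhgeim's method was pointed out by Astala, Faraco and Rogers \cite{afr}. What seems to be new is the uniform bound of Theorem \ref{bound}, and the observation that it suffices for uniqueness.

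Section \ref{steps} sets out the argument, and Section \ref{proofs} contains the proofs.

\section{Main steps}\label{steps}

\subsection{From the Dirac equation to the conductivity equation}

We write $z=x+iy$, $d\sigma=dxdy$, $\partial=\frac12(\partial_x-i\partial_y)$ and $\dbar=\frac12(\partial_x+i\partial_y)$. Fix an open disk $D\supset\overline{\mathcal O}$. Given $\gamma=e^{2b}$, we extend $b$ to a Lipschitz function on $D$ in any way. The extensions for two different conductivities need not agree. By a \emph{solution for $\gamma$} we mean a function $u\in H^1(D)$ with $\operatorname{div}(\gamma\nabla u)=0$ in $D$. The following reduction is due to Brown and Uhlmann \cite{bu}.

\begin{lemma}\label{dirac}
If $\phi_1,\phi_2\in H^1(D)$ satisfy
\begin{equation}\label{sys}
\dbar\phi_1=-(\partial b)\,\phi_2,\qquad \partial\phi_2=-(\dbar b)\,\phi_1 ,
\end{equation}
then there is a solution $u$ for $\gamma=e^{2b}$ with $\partial u=e^{-b}\phi_1$ and $\dbar u=e^{-b}\phi_2$.
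\end{lemma}

\subsection{Solving the Dirac equation for most frequencies}

We measure the size of an oscillating function $f\in L^\infty(D)$ by
\begin{equation}\label{norm}
[f]=\sup\Big\{\Big|\int_D f\,v\,w\,d\sigma\Big|\ :\ \|v\|_{H^1(D)}\le1,\ \|w\|_{H^1(D)}\le 1\Big\}.
\end{equation}
Clearly $[\,\cdot\,]$ is a seminorm, $[f]\le\|f\|_{L^\infty}$, and $[\,\overline f\,]=[f]$.

\begin{lemma}\label{cgo}
There are $\varepsilon,C>0$, depending only on $D$ and $\|\nabla b\|_{L^\infty(D)}$, with the following property. Let $\Phi$ be a polynomial in $z$, and let $E=e^{\Phi-\overline\Phi}$. If $[E\,\dbar b]\le\varepsilon$, then there is a solution $u$ for $\gamma=e^{2b}$ such that
\[
\partial u=e^{-b+\Phi}\mu,\qquad \dbar u=e^{-b+\overline\Phi}\eta,\qquad
\|\mu-1\|_{H^1(D)}+\|\eta\|_{L^2(D)}\le C\,[E\,\dbar b].
\]
\end{lemma}

For $k=k_1+ik_2$, put $e_k(z)=e^{-i(k_1x+k_2y)}$, so that the Fourier transform is $\widehat f(k)=\int e_kf\,d\sigma$. The next lemma shows that $[e_kf]$ is small for most $k$. It is important that the right-hand side depends only on $|f|$.

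\begin{lemma}\label{average}
There is a constant $C=C(D)$ such that, for all $f\in L^\infty(D)$,
\[
\int_{\mathbb R^2}[e_kf]^3\,dk\le C\,\|f\|_{L^2(D)}^3 .
\]
\end{lemma}

\subsection{Determination of the conductivity}

Let $\gamma_j=e^{2b_j}$, $j=1,2$, and define
\begin{equation}\label{F}
F=(\gamma_1-\gamma_2)\,e^{-b_1-b_2}\ \text{ in }\mathcal O,\qquad F=0\ \text{ outside }\mathcal O .
\end{equation}
For any function $f$ and any $\lambda>0$, we write $f_\lambda=e^{i\lambda xy}f$.

\begin{theorem}\label{bound}
If $\Lambda_{\gamma_1}=\Lambda_{\gamma_2}$, then
\begin{equation}\label{unif}
\sup_{\lambda>0}\ \|\widehat{F_\lambda}\|_{L^{3/2}(\mathbb R^2)}<\infty .
\end{equation}
\end{theorem}

The reason is that $\widehat{F_\lambda}(k)$ is bounded by the \emph{square} of a sum of quantities of the kind estimated in Lemma \ref{average}. On the other hand, as $\lambda$ grows, $\widehat{F_\lambda}$ spreads out while keeping its $L^2$ norm. This is incompatible with \eqref{unif} unless $F$ vanishes.

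\begin{lemma}\label{spread}
If $F\in L^1(\mathbb R^2)\cap L^2(\mathbb R^2)$ satisfies \eqref{unif}, then $F=0$ almost everywhere.
\end{lemma}

\section{Proofs}\label{proofs}

From now on, the norms of $L^2$ and $H^1$ are taken over $D$ unless another domain is indicated.

\subsection{Preliminary facts}

We use two textbook facts. The first is the Poincar\'e lemma in a disk: if $v,w\in L^2$ and $\dbar v=\partial w$, then $v=\partial u$ and $w=\dbar u$ for some $u\in H^1$. (Apply \cite[Theorem I.2.9]{gr} to the curl-free field $(v+w,\,i(v-w))$.)

The second concerns the Cauchy transforms
\[
Pg(z)=\frac1\pi\int_D\frac{g(\zeta)}{z-\zeta}\,d\sigma_\zeta,\qquad
\overline Pg(z)=\frac1\pi\int_D\frac{g(\zeta)}{\overline z-\overline\zeta}\,d\sigma_\zeta .
\]
They are bounded from $L^2$ to $H^1$, with norms at most $c_0=c_0(D)$, and they satisfy $\dbar Pg=g=\partial\overline Pg$; see \cite[Chapter 4]{aim}.

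\subsection{Proof of Lemma \ref{dirac}}

The product rule and \eqref{sys} give
\begin{align*}
\dbar(e^{-b}\phi_1)&=-e^{-b}\big(\phi_1\dbar b+\phi_2\partial b\big)=\partial(e^{-b}\phi_2),\\
\dbar(e^{b}\phi_1)&=e^{b}\big(\phi_1\dbar b-\phi_2\partial b\big)=-\partial(e^{b}\phi_2).
\end{align*}
By the first line and the Poincar\'e lemma, there is $u\in H^1$ with $\partial u=e^{-b}\phi_1$ and $\dbar u=e^{-b}\phi_2$. By the second line,
\[
\operatorname{div}(\gamma\nabla u)=2\dbar(\gamma\partial u)+2\partial(\gamma\dbar u)=0 .
\]
\qed

\subsection{Proof of Lemma \ref{cgo}}

Let $f\in L^\infty(D)$, $v\in H^1$ and $g\in L^2$. Since the kernel of $\overline P$ is odd, Fubini's theorem and \eqref{norm} yield
\[
\Big|\int_D g\,\overline P(fv)\,d\sigma\Big|=\Big|\int_D f\,v\,\overline Pg\,d\sigma\Big|\le c_0[f]\,\|v\|_{H^1}\|g\|_{L^2}.
\]
Therefore
\begin{equation}\label{dual}
\|\overline P(fv)\|_{L^2}\le c_0[f]\,\|v\|_{H^1}.
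\end{equation}
Take $f=E\,\dbar b$. As $|E|=1$, it follows from \eqref{dual} that the operator
\[
Mv=P\big(\overline E\,(\partial b)\,\overline P(fv)\big)
\]
has norm at most $c_0^2\|\partial b\|_{L^\infty}[f]$ on $H^1$. Choose $\varepsilon$ so that this is at most $1/2$ when $[f]\le\varepsilon$. The Neumann series then gives $\mu\in H^1$ with $\mu=1+M\mu$ and $\|\mu\|_{H^1}\le2\|1\|_{H^1}$. Put $\eta=-\overline P(f\mu)\in H^1$. We have
\[
\|\mu-1\|_{H^1}=\|M\mu\|_{H^1}\le C[f],\qquad \|\eta\|_{L^2}\le C[f],
\]
the second bound by \eqref{dual}. Moreover,
\[
\dbar\mu=-\overline E\,(\partial b)\,\eta,\qquad \partial\eta=-E\,(\dbar b)\,\mu .
\]
Since $\Phi$ is holomorphic, these equations say that $\phi_1=e^{\Phi}\mu$ and $\phi_2=e^{\overline\Phi}\eta$ satisfy \eqref{sys}. Lemma \ref{dirac} provides $u$.
\qed

\subsection{Proof of Lemma \ref{average}}

The function $k\mapsto[e_kf]$ is continuous, because $[\,\cdot\,]\le\|\cdot\|_{L^\infty}$. Extend $f$ by zero and let $\omega(\xi)=(1+|\xi|^2)^{-1}$. For $v,w\in C_0^\infty(\mathbb R^2)$, Fourier inversion gives
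\[
\int e_k f\,v\,w\,d\sigma=\frac1{(2\pi)^4}\iint\widehat f(k-\xi-\xi')\,\widehat v(\xi)\,\widehat w(\xi')\,d\xi\,d\xi' .
\]
By the Cauchy--Schwarz inequality,
\[
\Big|\int e_k f\,v\,w\,d\sigma\Big|^2\le C\,\big(|\widehat f|^2*\omega*\omega\big)(k)\ \|v\|^2_{H^1(\mathbb R^2)}\|w\|^2_{H^1(\mathbb R^2)} .
\]
By density this holds for all $v,w\in H^1(\mathbb R^2)$. Since there is a bounded extension operator from $H^1(D)$ to $H^1(\mathbb R^2)$, we get
\[
[e_kf]^2\le C\,\big(|\widehat f|^2*\omega*\omega\big)(k).
\]
Now $\omega\in L^{6/5}(\mathbb R^2)$, so $\omega*\omega\in L^{3/2}(\mathbb R^2)$ by Young's inequality. Also, $|\widehat f|^2$ has integral $4\pi^2\|f\|_{L^2}^2$. Hence the right-hand side has $L^{3/2}(\mathbb R^2)$ norm at most $C\|f\|_{L^2}^2$, which is the assertion.
\qed

\subsection{Proof of Theorem \ref{bound}}

Let $u_j$ be a solution for $\gamma_j$, $j=1,2$. By \eqref{dtn}, each $\Lambda_{\gamma_j}$ is symmetric, and so we have Alessandrini's identity
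\begin{equation}\label{aless}
\int_{\mathcal O}(\gamma_1-\gamma_2)\nabla u_1\cdot\nabla u_2\,d\sigma
=\langle\Lambda_{\gamma_1}u_1,u_2\rangle-\langle\Lambda_{\gamma_2}u_2,u_1\rangle=0 .
\end{equation}
For $\lambda>0$ and $k\in\mathbb C$, take
\[
\Phi(z)=\frac{\lambda z^2}{4}-\frac{i\overline kz}{2},\qquad\text{so that}\qquad E=e^{\Phi-\overline\Phi}=e^{i\lambda xy}e_k ,
\]
and put
\[
G=G_\lambda(k)=[EF]+[E\,\dbar b_1]+[E\,\partial b_2].
\]
We claim that
\begin{equation}\label{key}
|\widehat{F_\lambda}(k)|\le C\,G_\lambda(k)^2 ,
\end{equation}
where, here and below, $C$ is independent of $\lambda$ and $k$.

Let $\varepsilon$ be small enough for Lemma \ref{cgo} to apply to both $b_1$ and $\overline{b_2}$. If $G>\varepsilon$, then \eqref{key} is trivial, since $|\widehat{F_\lambda}|\le\|F\|_{L^1}$. Suppose that $G\le\varepsilon$. Apply Lemma \ref{cgo} to the pair $(b_1,\Phi)$ and to the pair $(\overline{b_2},-\Phi)$. For the second pair the relevant quantity is $[\,\overline E\ \dbar\,\overline{b_2}\,]=[E\,\partial b_2]\le\varepsilon$. Taking the complex conjugate of the second solution, we obtain solutions $u_1$ for $\gamma_1$ and $u_2$ for $\gamma_2$ with
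\begin{align*}
\partial u_1&=e^{-b_1+\Phi}\mu_1, & \dbar u_1&=e^{-b_1+\overline\Phi}\eta_1,\\
\dbar u_2&=e^{-b_2-\overline\Phi}\mu_2, & \partial u_2&=e^{-b_2-\Phi}\eta_2,
\end{align*}
where
\[
\|\mu_j-1\|_{H^1}+\|\eta_j\|_{L^2}\le CG,\qquad j=1,2.
\]
In particular, $\|\mu_j\|_{H^1}\le C$. Since $\nabla u_1\cdot\nabla u_2=2(\partial u_1\,\dbar u_2+\dbar u_1\,\partial u_2)$, identity \eqref{aless} becomes
\[
\int_D F\,\big(E\mu_1\mu_2+\overline E\eta_1\eta_2\big)\,d\sigma=0 .
\]
Writing $\mu_1\mu_2=1+(\mu_1-1)\mu_2+(\mu_2-1)$, we find that
\[
-\widehat{F_\lambda}(k)=\int_D EF\,(\mu_1-1)\,\mu_2\,d\sigma+\int_D EF\,(\mu_2-1)\cdot1\,d\sigma+\int_D\overline EF\,\eta_1\eta_2\,d\sigma .
\]
By \eqref{norm}, each of the first two integrals is at most $C[EF]\,G\le CG^2$ in modulus. The third is at most $\|F\|_{L^\infty}\|\eta_1\|_{L^2}\|\eta_2\|_{L^2}\le CG^2$. This proves \eqref{key}.

Now apply Lemma \ref{average} to $F_\lambda$, $(\dbar b_1)_\lambda$ and $(\partial b_2)_\lambda$, whose $L^2$ norms do not depend on $\lambda$. Together with \eqref{key}, it gives
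\[
\int_{\mathbb R^2}|\widehat{F_\lambda}(k)|^{3/2}\,dk\le C\int_{\mathbb R^2}G_\lambda(k)^3\,dk\le C .
\]
\qed

\subsection{Proof of Lemma \ref{spread}}

All norms in this proof are over $\mathbb R^2$. For $g\in C_0^\infty(\mathbb R^2)$, two integrations by parts in $x$ give
\[
|\widehat{g_\lambda}(k)|\le\int_{\mathbb R}\Big|\int_{\mathbb R}e^{i(\lambda y-k_1)x}g(x,y)\,dx\Big|\,dy
\le\int_{\mathbb R}\frac{C_g\,dy}{1+(\lambda y-k_1)^2}=\frac{\pi C_g}{\lambda}.
\]
Thus $\|\widehat{F_\lambda}\|_{L^\infty}\le\|F-g\|_{L^1}+\pi C_g/\lambda$. As $\|F-g\|_{L^1}$ can be made arbitrarily small, $\|\widehat{F_\lambda}\|_{L^\infty}\to0$ when $\lambda\to\infty$. By Plancherel's theorem and \eqref{unif},
\[
4\pi^2\|F\|_{L^2}^2=\|\widehat{F_\lambda}\|_{L^2}^2\le\|\widehat{F_\lambda}\|_{L^\infty}^{1/2}\,\|\widehat{F_\lambda}\|_{L^{3/2}}^{3/2}\longrightarrow0 .
\]
\qed

\subsection{Proof of Theorem \ref{main}}

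The function $F$ in \eqref{F} is bounded and has compact support. By Theorem \ref{bound} and Lemma \ref{spread}, it vanishes almost everywhere. Since $\gamma_1$ and $\gamma_2$ are continuous, they coincide in $\mathcal O$.
\qed

\end{document}
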